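\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inc}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{On the existence of stable solitary waves\\ in viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a system of viscous conservation laws $\partial_tu+\partial_xf(u)=\partial_x^2u$ can have a spectrally and nonlinearly stable solitary wave. This answers a question of Barker, Johnson, Rodrigues and Zumbrun. Two equations with a polynomial flux suffice. More generally, we determine which Lax, overcompressive and codimension one undercompressive profiles become stable after a $C^0$-small change of the flux that keeps the profile. The only obstructions are a known rank condition and, in two cases, the sign of the Gardner--Zumbrun index. In particular, for three or more equations every solitary wave with a strictly hyperbolic noncharacteristic end state can be stabilized.
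\end{abstract}

\section{Introduction}

We study traveling waves of the parabolic system
\begin{equation}\label{pde}
 \partial_tu+\partial_xf(u)=\partial_x^2u,\qquad x\in\mR,\quad u\in\mR^n,\quad n\ge2,
\end{equation}
with a smooth flux $f$. In the frame moving with the wave, and after a constant is subtracted from the flux, the wave is a nonconstant stationary solution $\gamma(x)$ such that
\begin{equation}\label{ode}
 \gamma'=f(\gamma),\qquad \gamma(\pm\infty)=u^\pm,\qquad f(u^\pm)=0.
\end{equation}
If $u^-\ne u^+$, it is a viscous shock. If $u^-=u^+$, the orbit is homoclinic and $\gamma$ is called a solitary wave.

We always assume that the matrices $A^\pm=Df(u^\pm)$ have real, distinct and nonzero eigenvalues. Let $O^-$ be the negative eigenspace of $A^-$ and $O^+$ the positive eigenspace of $A^+$. These spaces correspond to the outgoing characteristics. Put
$$
 \nu^\pm=\dim O^\pm,\qquad \nu=\nu^-+\nu^+ .
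$$
The wave is overcompressive for $\nu<n-1$, of Lax type for $\nu=n-1$, and undercompressive for $\nu\ge n$. We assume $\nu\le n$. This excludes only connections of codimension two or more. A solitary wave always has $\nu=n$.

The linearization of (\ref{pde}) at $\gamma$ is
$$
 \partial_tv=\calL v,\qquad \calL v=(v'-A(x)v)',\qquad A(x)=Df(\gamma(x)).
$$
The essential spectrum of $\calL$ meets the half-plane $\mC_+=\{\re\lambda\ge0\}$ only at the origin. The rest of the spectrum in $\mC_+$ consists of the zeros of the Evans function $\calD(\lambda)$, see \cite{GZ,ZH}. We call $\gamma$ {\it stable} if the only zero of $\calD$ in $\mC_+$ is $\lambda=0$ and its order is $\ell=\max(1,n-\nu)$.

\begin{rem}\label{rem:HZ}
For a stable wave the space of decaying solutions of $v'=Av$ has dimension at most $\ell$. Hence the nearby profiles with the same end states form a smooth $\ell$-dimensional manifold, which for $\ell=1$ consists of the translates of $\gamma$. In this situation Howard and Zumbrun \cite[Theorem 1]{HZ} proved the following. Let $u(x,0)=\gamma(x)+v_0(x)$, where $v_0$ is H\"older continuous and $|v_0|\le E_0(1+|x|)^{-3/2}$ with $E_0$ small. Then the solution of (\ref{pde}) is global, and for some profile $\tilde\gamma$ of this manifold
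$$
 \sup_x|u(x,t)-\tilde\gamma(x)|\le CE_0(1+t)^{-1/2}.
$$
\end{rem}

Stable shocks are plentiful, starting with weak genuinely nonlinear Lax shocks \cite{Good}. For solitary waves the known results point the other way. Gardner and Zumbrun \cite{GZ} introduced an index which gives the parity of the number of unstable eigenvalues. It was extended to $n\times n$ systems in \cite{BSZ}. The solitary waves studied in \cite{AMPZ,GZ,Z} are unstable. In the model of \cite{Z} this is true even for the nonconvex homoclinic loops whose index is consistent with stability, see \cite{OZ}.

Barker, Johnson, Rodrigues and Zumbrun \cite{BJRZ} found numerically solitary waves of the viscous St.~Venant equations with stable point spectrum and unstable essential spectrum. They asked whether a solitary wave of a second order hyperbolic--parabolic conservation or balance law can have both parts of the spectrum stable, or whether the two properties exclude each other. To our knowledge, no stable solitary wave of a second order system of conservation laws has been found since.

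We show that such waves exist already for the simplest system (\ref{pde}). In fact we solve a more general problem: given a profile $\gamma$, can one make it stable by changing the flux away from the orbit and the end states? The answer is as follows.

\begin{itemize}
\item The jump $u^+-u^-$ and the outgoing eigenvectors must have maximal rank. For solitary waves this is automatic.
\item For extreme Lax shocks, and for undercompressive waves with $n=2$, an explicit sign condition must hold. It says that the shape of the curve does not force an odd number of unstable eigenvalues.
\item There are no other obstructions, and the change of the flux can be made arbitrarily small in $C^0$.
\end{itemize}

The necessity of these conditions comes from the known formulas for the Evans function at the origin \cite{GZ,BSZ,ZS}. The new part is sufficiency.

We change the flux so that it acts strongly in thin layers transverse to the orbit. The technique of replacing thin layers by jump conditions, which turns the spectral problem for a viscous shock into linear algebra, was used by Bolotin and Treschev \cite{BT} for piecewise linear fluxes. Our layers produce jumps proportional to $\lambda$, so we justify the limit separately. Their strengths are chosen one after another on widely separated scales, as in the Fisher--Fuller theorem on stabilization of a matrix by a diagonal factor \cite{FF}. That parity should be the only obstruction has a well-known analog in control theory \cite{YBL}.

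Section \ref{sec:layers} describes the layers and gives a finite-dimensional criterion for stabilization. The three main theorems are stated in Section \ref{sec:results}. Section \ref{sec:nec} proves the necessity part of Theorem \ref{theo:main} and deduces Theorems \ref{theo:pulse} and \ref{theo:poly} from Theorem \ref{theo:main}. Sufficiency is proved in Section \ref{sec:proof}. The Appendix contains the proofs of the statements of Section \ref{sec:layers}.

\section{Thin layers in the spectral problem}
\label{sec:layers}

We write
$$
 \tau=\gamma',\qquad k=n-1,\qquad [u]=u^+-u^- .
$$
Since $\tau'=A\tau$, the limits $\tau^\pm=\lim_{x\to\pm\infty}\tau/|\tau|$ exist. They are eigenvectors of $A^\pm$ with eigenvalues $h^->0>h^+$. In particular $\nu^\pm\le k$.

Let $E^\pm$ be an $n\times k$ matrix formed by the other eigenvectors of $A^\pm$, with the outgoing ones last and with $\det(\tau^\pm,E^\pm)>0$. Its last $\nu^\pm$ columns form a matrix $R^\pm$ with range $O^\pm$.

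A smooth flux $g$ is called a {\it modification} of $f$ if $g=f$ on the orbit $\gamma(\mR)$, near $u^\pm$, and outside a compact set. A bounded piecewise smooth real matrix $\tilde A(x)$ is called {\it admissible} if $\tilde A\tau=\tau'$ and $\tilde A=A$ for large $|x|$. For every modification, $Dg(\gamma)$ is admissible.

As in \cite{Good}, we use the integrated eigenvalue equation
\begin{equation}\label{eq:z}
 z''-\tilde Az'=\lambda z .
\end{equation}
Let $r_j^\pm$ be positively oriented eigenbases of $A^\pm$, let $h_j^\pm$ be the eigenvalues, and put
$$
 \sigma_j^\pm=\tfrac12\Big(h_j^\pm\mp\sqrt{(h_j^\pm)^2+4\lambda}\Big).
$$
We need the following standard consequence of the gap and conjugation lemmas \cite{GZ,MZ}. It holds for any coefficient $\tilde A$ which tends to $A^\pm$ exponentially. Near each point of $\mC_+$, equation (\ref{eq:z}) has solutions $z_j^\pm$, analytic in $\lambda$, with
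\begin{equation}\label{eq:asym}
 (z_j^\pm,{z_j^\pm}')=e^{\sigma_j^\pm x}\big((r_j^\pm,\sigma_j^\pm r_j^\pm)+o(1)\big),\qquad x\to\pm\infty,
\end{equation}
uniformly in $\lambda$. For each sign, the exterior product of these $n$ vectors is analytic near $\mC_+$. It depends continuously on perturbations of $\tilde A$ in the norm $\sup e^{c|x|}|\cdot|$, $c>0$.

Let $Z^\pm$ be the matrix with columns $z_j^\pm$, and let
$$
 \Delta(\lambda)=\det\begin{pmatrix}Z^-&Z^+\\ {Z^-}'&{Z^+}'\end{pmatrix}\bigg|_{x=0}.
$$
Evaluation at another point only multiplies $\Delta$ by a positive constant.

The Evans function $\calD$ is built from the solutions $v=z_j'/\sigma_j$, and $v'-\tilde Av=\lambda z_j/\sigma_j$. Exactly $\nu$ of the functions $\sigma_j^\pm$ vanish in $\mC_+$, each of them simply and only at $0$. Thus $\calD=\lambda^{n-\nu}\Delta$ up to a nonvanishing factor, and stability means that
\begin{equation}\label{eq:stab}
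 \Delta\ \mbox{has no zeros in }\mC_+,\ \mbox{except a simple zero at $0$ when }\nu=n.
\end{equation}
We call $\tilde A$ stable if (\ref{eq:stab}) holds.

For $\lambda=0$ the columns of $Z^\pm$ span the solutions whose limit at $\pm\infty$ exists and lies in $O^\pm$. These include $a(\gamma-u^\pm)+R^\pm q^\pm$ with constant $a,q^\pm$. Hence $\Delta$ vanishes at $0$ to order at least $\dim\calK$, where
\begin{equation}\label{eq:K}
 \calK=\{(a,q^-,q^+):\ a[u]+R^-q^--R^+q^+=0\}.
\end{equation}
For $\nu=n$ we have $\calK\ne0$, so that $\Delta(0)=0$ whenever $\tilde A\tau=\tau'$.

Put $\Gamma^\pm={Z^\pm}'(Z^\pm)^{-1}$. By (\ref{eq:asym}), as $x\to\pm\infty$ this matrix tends to the matrix with eigenvectors $r_j^\pm$ and eigenvalues $\sigma_j^\pm$. The convergence is uniform for bounded $\lambda\in\mC_+$.

\begin{lem}\label{lem:high}
There are constants $C,\Lambda$, depending only on $\sup|\tilde A|$, such that for $\lambda\in\mC_+$, $|\lambda|\ge\Lambda$, and all $x$ the matrices $Z^\pm$ are invertible and $|\Gamma^\pm\pm\sqrt\lambda\, I|\le C$. For such $\lambda$ we have $\Delta(\lambda)\ne0$, and $(-1)^n\Delta(\lambda)>0$ if $\lambda$ is real.
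\end{lem}

\begin{lem}\label{lem:real}
If there is a stable admissible matrix, then $\gamma$ is stable for some modifications $g$ with $\sup|g-f|$ arbitrarily small.
\end{lem}

Now we introduce the admissible matrices that will be used. A {\it frame} is a smooth $n\times k$ matrix $m(x)$ such that $M=(\tau,m)$ has positive determinant. Take an interval $\calI=[x_-,x_+]$ and a smooth function $0<\delta\le1$ which equals $1$ near $x_\pm$. Put
$$
 M_\delta=(\tau,\delta m),\qquad A_\delta=M_\delta'M_\delta^{-1}\ \mbox{ on }\calI,\qquad A_\delta=A\ \mbox{ outside }\calI .
$$
This matrix is admissible. On $\calI$ we write
$$
 z=p\tau+mq,\qquad z'=a\tau+\delta my,\qquad p,a\in\mC,\quad q,y\in\mC^k,
$$
and we put $w=(p,q)$, $Y=(a,y)$, $B=M^{-1}M'$. Then (\ref{eq:z}) with $\tilde A=A_\delta$ becomes
\begin{equation}\label{eq:sys}
 w'=(a,\delta y)-Bw,\qquad a'=\lambda p,\qquad y'=\lambda q/\delta .
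\end{equation}
The conditions at infinity take the form
\begin{equation}\label{eq:bc}
 Y=G^\pm(\lambda)w\quad\mbox{at }x_\pm,\qquad G^\pm=M^{-1}\Gamma^\pm M|_{x_\pm}.
\end{equation}
We use block notation, such as $B_{11}$ and $G_{11}^\pm$, with respect to the splitting $w=(p,q)$. We will require that
\begin{equation}\label{eq:tail}
 G^\pm(\lambda)\ \mbox{are defined and}\quad \mp\re G_{11}^\pm(\lambda)\ge{\rm const}>0\quad\mbox{for all }\lambda\in\mC_+ .
\end{equation}

If $1/\delta$ has a narrow peak of mass $\mu$ at a point $\xi$, then $y$ jumps there by approximately $\lambda\mu q(\xi)$. For $\lambda=0$ the peak has almost no effect. For large $|\lambda|\mu$ it forces $q(\xi)\approx0$.

Accordingly, we say that there is a {\it wall} at $\xi\in\calI$ if $q(\xi)=0$ and $y$ may jump at $\xi$, while $w$ and $a$ are continuous. For a wall at $x_\pm$, condition (\ref{eq:bc}) refers to the outer value $y(x_\pm\pm0)$. The {\it static problem} with a finite set of walls $J$ is (\ref{eq:sys})--(\ref{eq:bc}) with $\lambda=0$, $\delta=1$ and these walls. It is {\it nondegenerate} if it has only the zero solution.

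In the nondegenerate case we can replace the condition $q(\xi)=0$ at one wall by $q(\xi)=q_0$ and solve uniquely. The map
$$
 N(J,\xi):\ q_0\mapsto y(\xi-0)-y(\xi+0)
$$
is the {\it reaction matrix} of this wall.

We call a matrix {\it positive} if all its eigenvalues have positive real part. We call it {\it good} if either $\nu<n$ and it is positive, or $\nu=n$, it has a simple zero eigenvalue, and its other eigenvalues have positive real part.

\begin{prop}\label{prop:crit}
Let $m$ and $\calI$ satisfy (\ref{eq:tail}). Then there is $d_0>0$ with the following property. Let $\xi_1,\dots,\xi_K$ be distinct points, listed in any order, which include $x_\pm$ and divide $\calI$ into cells of length at most $d_0$. Put $J_j=\{\xi_1,\dots,\xi_j\}$. Suppose that
\begin{itemize}
\item the static problems with walls $J_1,\dots,J_K$ are nondegenerate;
\item the matrix $N_j=N(J_j,\xi_j)$ is good for $j=1$ and positive for $j>1$.
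\end{itemize}
Then $A_\delta$ is stable for some $\delta$.
\end{prop}

\section{Main results}
\label{sec:results}

When $\nu^\pm=k$, the set $u^\pm+O^\pm$ is a hyperplane. It is the zero set of
$$
 \psi^-(u)=\det(u-u^-,R^-)\qquad\mbox{or}\qquad \psi^+(u)=\det(u^+-u,R^+),
$$
respectively. The function $\varphi^\pm(x)=\psi^\pm(\gamma(x))$ is positive near $\pm\infty$. Consider the following conditions.

\begin{itemize}
\item[(R)] $\rank\,(R^-,R^+,[u])=\min(n,\nu+1)$.
\item[(S1)] If $(\nu^-,\nu^+)=(0,k)$, then $\psi^+(u^-)>0$. If $(\nu^-,\nu^+)=(k,0)$, then $\psi^-(u^+)>0$.
\item[(S2)] If $n=\nu=2$, then $\chi={\varphi^-}'\varphi^+-\varphi^-{\varphi^+}'$ is positive at some point.
\end{itemize}

For Lax shocks, (R) is the usual inviscid stability condition of Liu and Majda. Condition (S1) concerns extreme Lax shocks. In its first case it says that $\gamma$ reaches the hyperplane $u^++O^+$ from the side which contains $u^-$. None of the three conditions is affected by a modification.

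\begin{theo}\label{theo:main}
Let $\nu\le n$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The wave $\gamma$ is stable for some modification of $f$.
\item[(b)] It is stable for some modifications $g$ with $\sup|g-f|$ arbitrarily small.
\item[(c)] Conditions {\rm (R), (S1), (S2)} hold.
\end{itemize}
\end{theo}

For solitary waves the answer is particularly simple.

\begin{theo}\label{theo:pulse}
Let $u^-=u^+=u^0$. If $n\ge3$, then $\gamma$ becomes stable after an arbitrarily $C^0$-small modification of $f$. If $n=2$, this is true if and only if
\begin{equation}\label{eq:loop}
 \det(\tau^-,\tau^+)\,\det(\gamma(x)-u^0,\gamma'(x))>0\quad\mbox{for some }x.
\end{equation}
\end{theo}

Finally we give an example. Let
$$
 H=(u_1^2+u_2^2-2u_1)^2-u_1^2-u_2^2,\qquad f_0=(-\partial_2H,\partial_1H).
$$
The origin is a saddle of $f_0$. The set $H=0$ is a lima\c{c}on. In polar coordinates its outer loop is
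\begin{equation}\label{eq:lim}
 r=1+2\cos\phi,\qquad |\phi|<2\pi/3 .
\end{equation}

\begin{theo}\label{theo:poly}
There is a polynomial map $P:\mR^2\to\mR^2$ such that the loop (\ref{eq:lim}) is the orbit of a stable solitary wave of system (\ref{pde}) with $f=f_0+HP$. For every $n\ge2$ there is a system (\ref{pde}) with polynomial flux which has a stable solitary wave.
\end{theo}

For these waves the whole spectrum of $\calL$ lies in $\{\re\lambda<0\}\cup\{0\}$. By Remark \ref{rem:HZ}, small localized perturbations of the wave converge to one of its translates.

\begin{rem}
The topology $C^0$ cannot be replaced by $C^1$, since an unstable eigenvalue persists under $C^1$-small modifications. We do not claim that the modified flux is hyperbolic away from $u^\pm$. We also make no claim about the St.~Venant models of \cite{BJRZ}.
\end{rem}

\section{Necessary conditions and solitary waves}
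\label{sec:nec}

\subsection{Necessity of the conditions}

In Theorem \ref{theo:main} the implication (b)$\Rightarrow$(a) is trivial. We prove (a)$\Rightarrow$(c) by the index computations of \cite{GZ,BSZ}, written in our notation. Let $\tilde A$ be smooth, admissible and stable.

Since $\dim\calK=\nu+1-\rank(R^-,R^+,[u])$, condition (R) follows from (\ref{eq:stab}). By Lemma \ref{lem:high}, $(-1)^n\Delta>0$ for all $\lambda>0$.

Let $(\nu^-,\nu^+)=(0,k)$. After multiplying $Z^+$ by a constant matrix with positive determinant, we have $Z^+=(u^+-\gamma,R^+)$ at $\lambda=0$. Add to the first column the solution $\gamma-u^-$, which lies in the span of $Z^-$. We get
$$
 \Delta(0)=(-1)^n\det([u],R^+)\det{Z^-}' .
$$
Here ${Z^-}'$ is a fundamental matrix of $v'=\tilde Av$, and its determinant is positive by (\ref{eq:asym}). Hence $\psi^+(u^-)>0$. The second case of (S1) follows by the reflection $x\mapsto-x$, $f\mapsto-f$.

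Let $n=\nu=2$. Then $\Delta'(0)>0$. We may assume that $Z^-=(\gamma-u^-,R^-)$ and $Z^+=(u^+-\gamma,R^+)$ at $\lambda=0$. For a solution of (\ref{eq:z}) put
$$
 y=\det(\tau,z')/\omega,\qquad \omega(x)=\exp\int_0^x{\rm tr}\,\tilde A .
$$
Then $y'=\lambda\det(\tau,z)/\omega$. Both end states are saddles, so $\tau/\omega$ decays exponentially at $\pm\infty$. For small $\lambda$ the columns of $Z^\pm$ therefore satisfy
$$
 y(0)=\lambda\int_{\pm\infty}^0\det(\tau,z)\,\frac{dx}{\omega}.
$$

In $\Delta$ we replace the two rows of $z'$ by $lz'$ and $y$, where $l$ is a covector with $l\tau(0)=1$. This multiplies $\Delta$ by a positive number. Up to this factor,
$$
 \Delta'(0)=\int_\mR\det\begin{pmatrix}\gamma-u^-&R^-&u^+-\gamma&R^+\\ 1&0&-1&0\\ \det(\tau,\gamma-u^-)&\det(\tau,R^-)&0&0\end{pmatrix}\frac{dx}\omega=\int_\mR\chi\,\frac{dx}\omega .
$$
Here we used two row operations. Adding multiples of the row $(1,0,-1,0)$ replaces $\gamma(0)$ by $\gamma(x)$. For $x>0$ we also added to the last row the combination $\det(\tau(x),\cdot)$ of the first two rows. Condition (S2) follows. \qed

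\subsection{Proof of Theorem \ref{theo:pulse}}

We apply Theorem \ref{theo:main}. We have $O^-\oplus O^+=\mR^n$, so $\nu=n$ and (R) holds. Condition (S1) is void, and so is (S2) for $n\ge3$.

For $n=2$ we can take $R^-=s\tau^+$ and $R^+=-s\tau^-$, where $s$ is the sign of $\det(\tau^-,\tau^+)$. Then
$$
 \chi=\det(R^-,R^+)\det(\gamma-u^0,\tau)=\det(\tau^-,\tau^+)\det(\gamma-u^0,\tau).
$$
So (S2) is (\ref{eq:loop}). \qed

\subsection{Proof of Theorem \ref{theo:poly}}

In polar coordinates $H=r^2((r-2\cos\phi)^2-1)$. On the loop (\ref{eq:lim}) we have $\partial_rH=2r^2>0$. Hence the loop is a homoclinic orbit $\gamma$ of $f_0$, and $\det(\gamma,\gamma')=2r^3>0$. Its limit directions are
$$
 \tau^-=(-1/2,-\sqrt3/2),\qquad \tau^+=(1/2,-\sqrt3/2),\qquad \det(\tau^-,\tau^+)=\sqrt3/2 .
$$
By Theorem \ref{theo:pulse}, $\gamma$ is stable for a modification $g$ of $f_0$.

The matrix $Dg(\gamma)-Df_0(\gamma)$ annihilates $\tau$ and vanishes for large $|x|$. So it equals $P_0(\gamma)\,dH(\gamma)$, where $P_0$ is a continuous vector function on the closed loop. Approximate $P_0$ uniformly by a polynomial map $P$. The flux $f_0+HP$ has the same profile $\gamma$ and the same Jacobi matrix at the origin. Along $\gamma$ its Jacobi matrix differs from $Dg$ by $(P-P_0)\,dH$. This difference is small in the norm $\sup e^{c|x|}|\cdot|$ for small fixed $c>0$.

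As $P\to P_0$, the corresponding function $\Delta$ therefore converges locally uniformly near $\mC_+$ to that of $g$. It vanishes at $0$, and by Lemma \ref{lem:high} its zeros in $\mC_+$ stay in a fixed disk. Hurwitz's theorem gives (\ref{eq:stab}).

For $n>2$ add the decoupled equations $\partial_tu_j+c_j\partial_xu_j=\partial_x^2u_j$, $3\le j\le n$, with large distinct $c_j$. Each of them multiplies $\Delta$ by $\pm\sqrt{c_j^2+4\lambda}$, which does not vanish in $\mC_+$. \qed

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

It remains to prove (c)$\Rightarrow$(b). By Lemma \ref{lem:real}, it suffices to meet the hypotheses of Proposition \ref{prop:crit}. We first place one wall in the middle of the profile and one at each end of $\calI$. Then we fill the two gaps between them. By reflection we may assume $\nu^-\le\nu^+$.

\subsection{Choice of the middle point}

Fix a smooth field of hyperplanes $W(x)\subset\mR^n$, transverse to $\tau(x)$ and equal to the range of $E^\pm$ near $\pm\infty$. Write
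$$
 \tau'=c(x)\tau+\kappa(x),\qquad \kappa(x)\in W(x).
$$
We call $x$ a {\it curved point} if $\kappa(x)\ne0$.

Since $c(\pm\infty)=h^\pm$, the equation $\rho'=1-c\rho$ has a solution $\rho^->0$ bounded at $-\infty$ and a solution $\rho^+<0$ bounded at $+\infty$. They satisfy $\rho^\pm(\pm\infty)=1/h^\pm$. Put
\begin{equation}\label{eq:inv}
 e^\pm=\gamma-\rho^\pm\tau,\qquad\mbox{so that}\qquad {e^\pm}'=-\rho^\pm\kappa,\quad e^\pm(\pm\infty)=u^\pm .
\end{equation}

We write $\gamma_*=\gamma(0)$ and $\tau_*=\tau(0)$. Given covectors $l_1,l_2,l_3$ with $l_i\tau_*=1$, we put
$$
 \rho_1=l_1(\gamma_*-u^-),\qquad \rho_2=l_2(\gamma_*-u^+),\qquad e_1=\gamma_*-\rho_1\tau_* .
$$

\begin{lem}\label{lem:point}
After a shift of $x$, there exist such covectors and a number $b<0$ with the following properties.
\begin{itemize}
\item[(i)] $e_1\notin u^++O^+$. If $\nu^+=k$, then $\psi^+(e_1)>0$. If $\nu^-=0$ and $\nu^+<k$, then $l_1[u]>0$. If $n=\nu=2$, then $\chi(0)>0$.
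\item[(ii)] The pairs $(p,a)\in\mR^2$ with $p\tau_*-a(\gamma_*-u^-)\in O^-$ form a space of dimension at most one. A nonzero pair of this kind satisfies $p\ne a\rho_2$ and $p\tau_*-a(\gamma_*-u^+)\notin O^+$.
\item[(iii)] $l_3(\gamma_*-e^-(x))>0$ for $b\le x\le0$, and
$$
 \inf_{x\le0}l_1(\gamma_*-e^-(x))>\rho_2,\qquad l_3(\gamma_*-e^-(b))>\sup_{x\ge0}l_2(\gamma_*-e^+(x)).
$$
\end{itemize}
In particular $\rho_1>\rho_2$.
\end{lem}

\noindent{\it Proof}. Suppose there are no curved points. Then $\gamma$ is a straight segment and $e^\pm\equiv u^\pm$. For any $b$ and $l_i$ we have
$$
 \rho_1>0>\rho_2,\qquad e_1=u^-,\qquad [u]=(\rho_1-\rho_2)\tau_*,\qquad \tau^\pm=\tau_*/|\tau_*|.
$$
All the assertions follow.

Suppose now that curved points exist. Let $T(x)$ be the tangent line at $\gamma(x)$, and let $\Pi^\pm$ be the closure of $u^\pm+O^\pm$, all taken in the projective space $\mR P^n$. By (R), the spaces $\Pi^-$ and $\Pi^+$ have at most one common point. Define an open set
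$$
 U=\begin{cases}\{x:\chi(x)>0\}&\mbox{if }n=\nu=2,\\
 \{x:\tau(x)\notin O^+\}&\mbox{in the other cases with }\nu^+=k,\\
 \{x:T(x)\not\subset\Pi^-,\ T(x)\not\subset\Pi^+\}&\mbox{if }\nu^+<k.\end{cases}
$$
It is nonempty. In the first case this is (S2), and in the second case $U$ contains all large $x$. In the third case the sets $\{x:T(x)\subset\Pi^\pm\}$ are closed, disjoint and different from $\mR$, so they cannot cover $\mR$.

Membership in $U$ depends only on the oriented tangent line. If a component of $U$ had no curved points, the tangent line would be constant on its closure. The component would then be closed and hence equal to $\mR$, a contradiction. So $U$ contains an interval of curved points.

On an interval of curved points the vectors $(\gamma,1)$, $(\tau,0)$, $(\tau',0)$ are independent. Differentiation then shows that the lines $T(x)$ cannot all pass through one point. Hence we can choose a curved point of $U$, which we call $0$, such that $T(0)$ avoids any given finite set. We make it avoid those of the following points which exist:
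\begin{itemize}
\item $u^-$, $u^+$ and the point $\Pi^-\cap\Pi^+$;
\item the point at infinity in the direction $[u]$;
\item for $n=2$, the point at infinity of $\Pi^+$.
\end{itemize}
Then $\rho_1$ and $\rho_2$ take all real values as $l_1$ and $l_2$ vary. So does $l_1[u]$ if $[u]\ne0$.

If $\nu^+=k$, the function $\psi^+$ is nonconstant on the tangent line, and we choose $l_1$ with $\psi^+(e_1)>0$. If $\nu^+<k$, the condition $e_1\notin\Pi^+$ excludes at most one value of $\rho_1$. If also $\nu^-=0$, then $[u]\ne0$ by (R), and we can have $l_1[u]>0$ as well. This gives (i).

We have $T(0)\not\subset\Pi^-$. For $\nu^+<k$ this is part of the definition of $U$. For $\nu^+=k$ it holds because $\nu^-\le1$ and $u^-\notin T(0)$. So $T(0)\cap\Pi^-$ is at most one point, and this point is not in $\Pi^+$. The pair $(p,a)$ represents the point $(a\gamma_*-p\tau_*:a)$ of $T(0)$. Thus (ii) excludes at most one value of $\rho_2$. We choose $l_2$ with $\rho_2$ so negative that (ii) and the first displayed inequality of (iii) hold.

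Finally, take a covector $l'$ with $l'\tau_*=0$ and $l'\kappa(0)<0$. By (\ref{eq:inv}),
$$
 \gamma_*-e^-(x)=\rho^-(0)\big(\tau_*+x\kappa(0)\big)+O(x^2).
$$
For $b<0$ close to $0$, both $l_1$ and $l'$ are positive on this vector when $b\le x<0$. Then $l_3=l_1+sl'$ with large $s$ gives the rest of (iii). \qed

\subsection{A model with three walls}

Call an $n\times k$ matrix $m$ {\it oriented} if $\det(\tau_*,m)>0$. Let $m_*,m_1,m_2$ be oriented matrices with ranges $W(0)$, $\ker l_1$, $\ker l_2$. Let $S^\pm\in GL^+(k)$, and let $C^\pm$ consist of the last $\nu^\pm$ rows of $S^\pm$. Consider the linear system
\begin{equation}\label{eq:model}
 p\tau_*+m_*q=a(\gamma_*-u^-)+R^-q^-+m_1y^-=a(\gamma_*-u^+)+R^+q^+-m_2y^+ .
\end{equation}
Apply $l_1$ to the first equality, and $l_2$ to the equality between the outer terms. Since $\rho_1\ne\rho_2$, we see that $q^-,q,q^+$ determine $p,a,y^\pm$ uniquely. We need three problems for (\ref{eq:model}) and three linear maps:
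$$
\begin{array}{llll}
 {\rm (M3)}& q^+\mbox{ given}, & q=0,\ \ q^-=0,& L_3q^+=C^+y^+,\\[1mm]
 {\rm (M2)}& q^-\mbox{ given}, & q=0,\ \ C^+y^+=0,& L_2q^-=-C^-y^-,\\[1mm]
 {\rm (M1)}& q\mbox{ given}, & C^-y^-=0,\ \ C^+y^+=0,\quad& L_1q=y^--y^+ .
\end{array}
$$
Problem (M2) is uniquely solvable if $L_3$ is invertible. Problem (M1) is uniquely solvable if $L_2$ is invertible too. A map of the zero space is regarded as positive.

\begin{lem}\label{lem:model}
The matrices $m_1,m_2,S^\pm$ can be chosen so that $L_3$ and $L_2$ are positive and $L_1$ is good.
\end{lem}

\noindent{\it Proof}. We use a simple observation. Let $V:\mR^j\to\mR^k$ be injective, with $\det V>0$ if $j=k$. Then some matrix in $GL^+(k)$ has last $j$ rows $C$ with $CV=I$.

\smallskip
{\it The map $L_3$}. In (M3) we have $p=a\rho_1$, and so
$$
 m_2y^+=a(e_1-u^+)+R^+q^+ .
$$
By (i), the map $V:q^+\mapsto y^+$ is injective. If $\nu^+=k$, then
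$$
 (\rho_1-\rho_2)\det(\tau_*,m_2)\det V=\det(u^+-e_1,m_2V)=\psi^+(e_1)>0 .
$$
Hence we can choose $S^+$ with $L_3=I$.

Suppose there is a nonzero pair $(p,a)$ as in (ii), and put $\zeta=p\tau_*-a(\gamma_*-u^+)$. Then $\zeta\notin O^+$ and $l_2\zeta\ne0$. So $\zeta$ and the range of $m_2$ span $\mR^n$. Therefore a generic subspace of dimension $k-\nu^+$ in this range is complementary to $O^+\oplus\mR\zeta$. After a small change of $S^+$, the map $L_3$ is still positive and
\begin{equation}\label{eq:gen}
 \zeta\notin O^++m_2\ker C^+ .
\end{equation}

\smallskip
{\it The map $L_2$}. Let a solution of (M2) have $y^-=0$. Then $(p,a)$ is a pair as in (ii). By (\ref{eq:gen}) it is zero, and so $q^-=0$. Thus the map $V:q^-\mapsto-y^-$ is injective.

The case $\nu^-=k$ occurs only for $n=\nu=2$. Then $y^+=0$, so $(p,a)$ is proportional to $(\varphi^+(0),{\varphi^+}'(0))$. Hence $R^-q^-+m_1y^-$ is proportional to
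$$
 \zeta_0=\varphi^+(0)\tau_*-{\varphi^+}'(0)(\gamma_*-u^-).
$$
Applying $\det(\zeta_0,\cdot)$, we get
$$
 \chi(0)\,q^-+\psi^+(e_1)\det(\tau_*,m_1)\,y^-=0 .
$$
So $V>0$ by (i). In all cases we can choose $S^-$ with $L_2=I$.

\smallskip
{\it The map $L_1$}. In (M1) write $y^-=V^-q$ and $y^+=-V^+q$. For $Q^\pm\in GL^+(k)$, multiply $m_1,S^-$ on the right by $(Q^-)^{-1}$, and $m_2,S^+$ by $(Q^+)^{-1}$. This preserves $L_2,L_3$ and gives
$$
 L_1=Q^-V^-+Q^+V^+ .
$$
We have $\rank V^\pm\le k-\nu^\pm$. The common kernel of $V^\pm$ is isomorphic to $\calK$. By (R) it is zero for $\nu<n$ and is a line for $\nu=n$.

Suppose that one of the two matrices, call it $V$, satisfies
\begin{equation}\label{eq:rank}
 0<\rank V<k,
\end{equation}
and call the other one $V'$. Take a basis $v_1,\dots,v_k$ such that $v_1,\dots,v_i$ span $\ker V$. If $\nu=n$, let $v_1$ span the common kernel. Choose $Q,Q'\in GL^+(k)$ with
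$$
 QVv_j=v_j\quad(j>i),\qquad Q'V'v_j=v_j\quad(j\le i),
$$
where $j=1$ is omitted if $\nu=n$. This is possible because $Q$ and $Q'$ are prescribed injectively on proper subspaces. The matrix $QV+sQ'V'$ is block triangular in this basis, and it is good for small $s>0$.

If $\nu^->0$, both $V^\pm$ are singular. Then (\ref{eq:rank}) holds for one of them, unless both vanish. The latter happens only for $k=1$, $\nu=n$, and then $L_1=0$ is good.

Let $\nu^-=0$. Then (\ref{eq:model}) gives
\begin{equation}\label{eq:red}
 a[u]+m_1y^-+m_2y^+=R^+q^+ .
\end{equation}
If $0<\nu^+<k$, then $l_1[u]\ne0$. So the solutions with $y^+=0$ are parametrized by $q^+$, and $V^+$ satisfies (\ref{eq:rank}).

If $\nu^+=0$, write $\gamma_*-u^+=\rho_2\tau_*+m_2y_0$. Modulo $\tau_*$ we have $m_*q=m_2(-y^++ay_0)$. By (\ref{eq:red}), $a=-l_1m_2y^+/l_1[u]$. Hence $\det V^+$ has the sign of
$$
 1+\frac{l_1m_2y_0}{l_1[u]}=\frac{\rho_1-\rho_2}{l_1[u]}>0 .
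$$

If $\nu^+=k$, then $y^+=0$. Write $e_1-u^-=m_1y_0$. Modulo $\tau_*$ we have $m_*q=m_1(y^-+ay_0)$. By (\ref{eq:red}), $a=-\det(m_1y^-,R^+)/\psi^+(u^-)$. Hence $\det V^-$ has the sign of
$$
 1-\frac{\det(e_1-u^-,R^+)}{\psi^+(u^-)}=\frac{\psi^+(e_1)}{\psi^+(u^-)},
$$
which is positive by (i) and (S1).

In the last two cases we make one term of $L_1$ equal to $I$ and the other term small. \qed

\subsection{The frame and the first three walls}

Put $m_3=m_1-\tau_*\,l_3m_1$. For $0\le s\le1$ the matrix $(1-s)m_1+sm_3$ is oriented, and its range is the kernel of $(1-s)l_1+sl_3$.

Since $GL^+(k)$ is connected, there is a frame $m_0(x)$ with range $W(x)$ such that
$$
 m_0(0)=m_*,\qquad m_0=|\tau|E^\pm S^\pm\ \mbox{ near }\pm\infty .
$$
The set of oriented matrices is also connected. Take a smooth path $\tilde m(s)$ in it which equals $m_*$ for $s=0$ and for $|s|\ge5$, and which satisfies
$$
 \tilde m=m_3\ \mbox{ on }[-4,-3],\qquad \tilde m=m_1\ \mbox{ on }[-2,-1],\qquad \tilde m=m_2\ \mbox{ on }[1,2].
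$$
Let $\vartheta\ge0$ be a smooth function with support in $(0,1)$ and integral $1$. With $s=x/\eps$, define
\begin{equation}\label{eq:m}
 m(x)=\Big(1+\frac{\vartheta(s+4)}{\eps^2}+\frac{\vartheta(s+2)+\vartheta(s-1)}{\eps^3}\Big)\big(m_0(x)+\tilde m(s)-m_*\big).
\end{equation}
For small $\eps>0$ this is a frame, integrable on $\mR$. The coefficient $B_{11}$ depends only on the range of $m$. So it is bounded uniformly in $\eps$, and it equals $c(x)$ for $|x|\ge5\eps$.

In a static problem $a$ is constant on $\calI$. On an interval $(\xi,\xi')$ without walls $y$ is constant too, and
\begin{equation}\label{eq:cell}
 z(\xi')-z(\xi)=a\big(\gamma(\xi')-\gamma(\xi)\big)+\Big(\int_\xi^{\xi'}m\,dx\Big)y .
\end{equation}

\begin{lem}\label{lem:three}
Let $\eps$ be small enough, and then let $-x_-$ and $x_+$ be large enough. Then (\ref{eq:tail}) holds, and the points $\xi_1=0$, $\xi_2=x_-$, $\xi_3=x_+$ satisfy the conditions of Proposition \ref{prop:crit} for $j\le3$.
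\end{lem}

\noindent{\it Proof}. In (\ref{eq:model}) replace $m_1$ and $m_2$ by
$$
 \int_{-\infty}^0m\,dx=\eps^{-2}(m_1+O(\eps)),\qquad \int_0^\infty m\,dx=\eps^{-2}(m_2+O(\eps)).
$$
For small $\eps$ the three problems remain uniquely solvable, and $L_j$ becomes $\eps^2(L_j+O(\eps))$. For $\nu=n$ the matrix $L_1$ stays singular, because $\calK\ne0$. So the conclusion of Lemma \ref{lem:model} persists. We keep the notation (M$j$) and $L_j$, fix $\eps$, and let $x_\pm\to\pm\infty$.

At $x_\pm$ we use $S^\pm q$ and $S^\pm y$ as coordinates and denote them again by $q,y$. This only conjugates the reaction matrices. In these coordinates $M/|\tau|\to(\tau^\pm,E^\pm)$. So for bounded $\lambda$ the matrix $G^\pm(\lambda)$ tends to the diagonal matrix of the numbers $\sigma_j^\pm$. Its first entry satisfies $\mp\re\sigma\ge|h^\pm|$. Together with Lemma \ref{lem:high}, applied to $A$, this gives (\ref{eq:tail}).

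Split $q=(q_\inc,q_\out)$ and $y=(y_\inc,y_\out)$, where the second parts have $\nu^\pm$ components. Then
$$
 G^\pm(0)=\diag(h^\pm,D^\pm,0)+o(1),
$$
where $\mp D^\pm$ is positive and diagonal. The last $\nu^\pm$ columns of $G^\pm(0)$ vanish exactly, because the constants in $O^\pm$ are solutions. Put $q^\pm=|\tau(x_\pm)|\,q_\out$.

If there is no wall at $x_\pm$, condition (\ref{eq:bc}) leaves $q^\pm$ free. It determines $(p,q_\inc)$ as a bounded linear function of $(a,y_\inc)$, and reduces to
$$
 z(x_\pm)=R^\pm q^\pm+o(1)(a,y_\inc),\qquad y_\out=o(1)(a,y_\inc).
$$
If there is a wall with prescribed $q$, it gives $p=O(1)a+o(1)q_\inc$, and hence
$$
 z(x_\pm)=|\tau|\big(E^\pm q+O(1)a+o(1)q_\inc\big),\qquad y(x_\pm\pm0)=(D^\pm q_\inc,0)+o(1)(a,q_\inc).
$$
By (\ref{eq:cell}), the static problem with walls $J_j$, $j\le3$, is therefore a small perturbation of (M$j$). So it is nondegenerate. Also $N_1\to L_1$, and $N_1$ is singular for $\nu=n$ because $\calK\ne0$. Hence $N_1$ is good.

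Now let $j=2$ or $3$ and prescribe $q$ at $\xi_j=x_\pm$. Then $a$ and the inner values of $y$ are $O(|\tau||q|)$. For $q_\inc=0$ they are given, up to $o(|\tau||q|)$, by the solution of (M$j$) with $q^\pm=|\tau|q_\out$. Thus
$$
 N_j=\left(\begin{pmatrix}\mp D^\pm&O(1)\\0&L_j\end{pmatrix}+o(1)\right)\begin{pmatrix}I&0\\0&|\tau(x_\pm)|\,I\end{pmatrix}.
$$
Some eigenvalues of this matrix tend to those of $\mp D^\pm$. The remaining ones, divided by $|\tau(x_\pm)|$, tend to those of $L_j$. So $N_j$ is positive. \qed

\subsection{Closing the gaps}

Consider the sets
$$
 J=[x_-,\alpha]\cup[\beta,\beta']\cup[\alpha',x_+],\qquad x_-\le\alpha\le\beta\le0\le\beta'\le\alpha'\le x_+ .
$$
To such a set we assign a number $p^-$ in three steps.
\begin{itemize}
\item Solve $p'=1-B_{11}p$ on $[x_-,\alpha]$ with $p(x_-)=1/G_{11}^-(0)$.
\item Project the point $\gamma(\alpha)-p(\alpha)\tau(\alpha)$ to the tangent line at $\gamma(\beta)$, along the range of the mean value of $m$ over $[\alpha,\beta]$. Write the result as $\gamma(\beta)-p(\beta)\tau(\beta)$. For $\alpha=\beta$ the mean value is $m(\beta)$.
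\item Solve the same equation on $[\beta,0]$ and put $p^-=p(0)$.
\end{itemize}
Starting from $p(x_+)=1/G_{11}^+(0)$ and moving to the left, we define $p^+$ in the same way. The function $\Phi(J)=p^--p^+$ is defined and continuous as long as the two mean values form bases together with $\tau(\beta)$ and $\tau(\beta')$, respectively.

We enlarge $J$ continuously from $\{x_-,0,x_+\}$ to $\calI$ in four stages:
\begin{enumerate}
\item $\alpha$ moves from $x_-$ to $b$;
\item $\beta$ moves from $0$ to $-3\eps$;
\item $\beta'$ moves from $0$ to $\eps$, and then $\alpha'$ moves from $x_+$ to $\eps$;
\item $\alpha$ moves from $b$ to $-3\eps$.
\end{enumerate}

\begin{lem}\label{lem:path}
If $\eps$ is small enough and $-x_-,x_+$ are large enough, then $\Phi$ is defined and positive along this path.
\end{lem}

\noindent{\it Proof}. By (\ref{eq:m}), up to a positive factor and an error $O(\eps)$, the mean value of $m$ over the right gap is always $m_2$. Indeed, this gap either contains $[\eps,2\eps]$ or is contained in it.

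In the same sense the mean value over the left gap is $m_1$ at stage 1. At stage 2 it is a convex combination of $m_1$ and $m_3$, because the gap contains $[-4\eps,-3\eps]$. At stages 3 and 4 it is $m_3$.

On the outer components of $J$, the curve $\gamma-p\tau$ differs from $e^\pm$ by $O(\eps)$ plus a term which tends to zero uniformly as $x_\pm\to\pm\infty$. The middle component has length $O(\eps)$. Hence at the four stages $\Phi$ is uniformly close to
\begin{eqnarray*}
 &l_1(\gamma_*-e^-(\alpha))-\rho_2,\qquad \big((1-s)l_1+sl_3\big)(\gamma_*-e^-(b))-\rho_2,\quad 0\le s\le1,&\\
 &l_3(\gamma_*-e^-(b))-l_2(\gamma_*-e^+(\alpha')),\qquad l_3(\gamma_*-e^-(\alpha))-\rho^+(0),&
\end{eqnarray*}
respectively. By Lemma \ref{lem:point}\,(iii) and the inequality $\rho^+(0)<0$, these expressions have a positive lower bound independent of $\eps$ and $x_\pm$. \qed

\subsection{Completion of the proof of Theorem \ref{theo:main}}

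Fix $\eps$ and $\calI$ so that Lemmas \ref{lem:three} and \ref{lem:path} apply. Take a grid in $\calI$ of small mesh $d\le d_0$ which contains the points $x_\pm$, $0$, $b$, $-3\eps$, $\eps$. Let $\xi_1,\xi_2,\xi_3$ be as in Lemma \ref{lem:three}. Number the other grid points in the order in which they enter $J$. Each $J_j$, $j>3$, is then the intersection of the grid with a set $J$ of the path whose endpoints lie on the grid. The estimates below are uniform in $j$ and $d$.

By (\ref{eq:cell}), the increment of $a\gamma-z$ between consecutive walls lies in the range of $\int m\,dx$. At a wall $a\gamma-z=a\gamma-p\tau$. So across a gap, $p$ is transformed by the projection used in the definition of $\Phi$. Across a cell $(\xi,\xi')$ inside $J$ we get
$$
 p(\xi')-p(\xi)=(\xi'-\xi)\big(a-B_{11}(\xi)p(\xi)\big)+O\big((\xi'-\xi)^2\big)(|a|+|p(\xi)|).
$$
We run these recursions from $p(x_\pm)=a/G_{11}^\pm(0)$ to the point $0$. Matching at $0$ gives
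$$
 a\,(\Phi(J)+O(d))=0 .
$$
For small $d$ it follows that $a=0$, and then the whole solution vanishes. So the static problem with walls $J_j$ is nondegenerate.

Now prescribe $q(\xi_j)=q_0$. This adds terms $O(|q_0|)$ to two steps of the recursion. Hence $a$ and the values of $p$ at all walls are $O(|q_0|)$.

Let $d'$ and $d''$ be the distances from $\xi_j$ to the nearest walls on the left and on the right. Apply the last $k$ rows of $M(\xi_j)^{-1}$ to (\ref{eq:cell}) on the left interval. We obtain
$$
 q_0+O(d'|q_0|)=d'\big(I+O(d')\big)\,y(\xi_j-0).
$$
For small $d'$ this gives $y(\xi_j-0)=q_0/d'+O(|q_0|)$. If $d'$ is bounded away from zero, the same formula follows directly from (\ref{eq:cell}), since the mean values of $m$ over the gaps are uniformly injective along the path. In the same way $y(\xi_j+0)=-q_0/d''+O(|q_0|)$. Therefore
$$
 N_j=\Big(\frac1{d'}+\frac1{d''}\Big)I+O(1),\qquad \min(d',d'')\le d .
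$$
For small $d$ all these matrices are positive. Proposition \ref{prop:crit} and Lemma \ref{lem:real} now give (b). \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:high}}

We use the Frobenius norm and put $C=\sup|\tilde A|$. The matrix $V=\Gamma^--\sqrt\lambda\,I$ satisfies
$$
 V'=-2\sqrt\lambda\,V+\sqrt\lambda\,\tilde A+\tilde AV-V^2,\qquad V(-\infty)=\tfrac12A^-+O(|\lambda|^{-1/2}).
$$
In $\mC_+$ we have $2\re\sqrt\lambda\ge\sqrt{2|\lambda|}$. So on the sphere $|V|=C$,
$$
 |V|'\le(1-\sqrt2)\,C|\lambda|^{1/2}+2C^2,
$$
which is negative for large $|\lambda|$. Thus $V$ exists for all $x$, $|V|\le C$, and $Z^-$ is invertible. The case of $\Gamma^+$ is symmetric. Finally,
$$
 \Delta=\det Z^-\det Z^+\det(\Gamma^+-\Gamma^-),\qquad \Gamma^+-\Gamma^-=-2\sqrt\lambda\,I+O(1).
$$
For real $\lambda$ we have $\det Z^\pm>0$ by (\ref{eq:asym}). \qed

\subsection{Proof of Lemma \ref{lem:real}}

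First we remove the jumps of $\tilde A$. We mollify $\tilde A-A$ and compose the result with the orthogonal projection onto $\tau^\perp$. This gives smooth admissible matrices which are uniformly bounded, equal $A$ outside a fixed interval, and converge to $\tilde A$ in $L^1$. Their functions $\Delta$ converge locally uniformly near $\mC_+$, and they vanish at $0$ if $\nu=n$. By Lemma \ref{lem:high} and Hurwitz's theorem, these matrices are eventually stable. So we may assume that $\tilde A$ is smooth.

The orbit is not periodic. Hence a compact arc of it is embedded, and it lies at a positive distance from $u^\pm$ and from the part of the orbit outside a slightly longer arc. Take an arc whose interior contains the support of $\tilde A-A$. Near it use the tubular coordinates $u=\gamma(x)+v$, $v\perp\tau(x)$, and put
$$
 g(u)=f(u)+\phi(v/\eta)\,\big(\tilde A(x)-A(x)\big)v .
$$
Here $\phi$ is smooth, compactly supported and equal to $1$ near $0$. Put $g=f$ elsewhere. For small $\eta$ this is a modification with $\sup|g-f|=O(\eta)$. Since $(\tilde A-A)\tau=0$, we have $Dg(\gamma)=\tilde A$. \qed

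\subsection{Proof of Proposition \ref{prop:crit}}

Below $\|\cdot\|$ is the norm in $L^2(\calI)$. The constants $C$ may depend on $m$ and $\calI$, but not on the walls or on $\lambda$.

\medskip
{\it Step 1. All walls}. We show that for small $d_0$ and every $\lambda\in\mC_+$, problem (\ref{eq:sys})--(\ref{eq:bc}) with $\delta=1$ and walls $J_K$ has only the zero solution.

Integrate $(y\cdot\bar q)'$ over each cell and take the real part. Since $q$ vanishes at the ends of the cells, we get $\|y\|\le C\|w\|$. Then $\|q'\|\le C\|w\|$, and so
$$
 \|q\|\le Cd_0\|w\| .
$$
Let $\theta>0$ satisfy $\theta'=B_{11}\theta$. Then
$$
 (\theta a\bar p)'=\theta\big(\lambda|p|^2+|a|^2-a\,\overline{B_{12}q}\big),\qquad a=G_{11}^\pm p\ \mbox{ at }x_\pm .
$$
Integrating and using (\ref{eq:tail}), we obtain $\|a\|+|p(x_-)|\le C\|q\|$. The equation for $p'$ now gives $\|p\|\le C\|q\|$. Thus $\|w\|\le Cd_0\|w\|$, and the claim follows.

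\medskip
{\it Step 2. Point layers at high frequency}. For $\mu_j>0$ consider (\ref{eq:sys})--(\ref{eq:bc}) with $\delta=1$ and the jumps
\begin{equation}\label{eq:jump}
 y(\xi_j+0)-y(\xi_j-0)=\lambda\mu_jq(\xi_j),\qquad 1\le j\le K .
\end{equation}
Integration of $(Y\cdot\bar w)'$ gives
$$
 \lambda\|w\|^2+\|Y\|^2+\lambda\sum_j\mu_j|q(\xi_j)|^2+(G^-w\cdot\bar w)(x_-)-(G^+w\cdot\bar w)(x_+)=\int_\calI Y\cdot\overline{Bw}\,dx .
$$
Multiply by $e^{-i\arg\lambda/2}$ and take the real part. By Lemma \ref{lem:high}, $\mp G^\pm=\sqrt\lambda\,I+O(1)$. So for large $|\lambda|$ the boundary terms are nonnegative, and
$$
 |\lambda|\,\|w\|^2+\|Y\|^2\le C\|Y\|\,\|w\| .
$$
Hence for $\lambda\in\mC_+$ nonzero solutions can exist only in a closed half-disk $\Omega$ which does not depend on the numbers $\mu_j$.

\medskip
{\it Step 3. Choice of $\mu_j$}. Take as unknowns vectors $c^\pm\in\mC^n$ and jumps $b_i\in\mC^k$ of $y$ at the points $\xi_i$. Continue the solution $Z^-c^-$ across $\calI$ with these jumps, and require it to match $Z^+c^+$ at $x_+$. For $0\le j\le K$ add the equations
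$$
 q(\xi_i)=0\quad(i\le j),\qquad \lambda\mu_iq(\xi_i)-b_i=0\quad(i>j).
$$
Let $F_j(\lambda)$ be the determinant of this square linear system. It depends on $Z^\pm$ only through the exterior products, so it is analytic near $\mC_+$. It involves only $\mu_{j+1},\dots,\mu_K$. By Step 1, $F_K\ne0$ on $\Omega$.

Suppose $\mu_{j+1},\dots,\mu_K$ have been chosen so that $F_j\ne0$ on $\Omega$. In the $j$-th system replace $q(\xi_j)=0$ by $q(\xi_j)=q_0$, and define a matrix $N_j(\lambda)$ by $b_j=-N_j(\lambda)q_0$. It is analytic near $\Omega$. At $\lambda=0$ the jumps $b_i$, $i>j$, vanish, and so $N_j(0)=N_j$. The systems with numbers $j-1$ and $j$ differ only in the equations at $\xi_j$. Therefore
$$
 F_{j-1}(\lambda)=F_j(\lambda)\det\big(\lambda\mu_jI+N_j(\lambda)\big).
$$

Let $N_j$ be positive. Then $N_j(\lambda)$ is positive in a small disk around $0$. In the part of $\Omega$ inside this disk the last determinant is nonzero for every $\mu_j>0$. In the rest of $\Omega$ it is nonzero for large $\mu_j$. So we can choose $\mu_K,\mu_{K-1},\dots$ in turn.

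For $\nu=n$ the last step is slightly different. Near $0$, one eigenvalue of $N_1(\lambda)$ has the form $\lambda s(\lambda)$ with analytic $s$. It contributes the factor $\lambda(\mu_1+s(\lambda))$, which for large $\mu_1$ has only a simple zero at $0$.

Together with Step 2, this shows that $F_0$ has property (\ref{eq:stab}).

\medskip
{\it Step 4. Smoothing}. Fix these $\mu_j$ and put
$$
 \frac1\delta=1+\sum_j\mu_j\vartheta_j .
$$
Here $\vartheta_j\ge0$ is smooth, has integral $1$, and is supported in the interior of $\calI$ within distance $\eta$ of $\xi_j$.

For bounded $\lambda$, the coefficients of (\ref{eq:sys}) are bounded in $L^1$ uniformly in $\eta$. So its solutions are uniformly bounded in terms of their initial values. Across a layer $w$ and $a$ change by $O(\eta)$, and $y$ changes by $\lambda\mu_jq(\xi_j)+O(\eta)$. Thus, as $\eta\to0$, the transfer matrix over $\calI$ converges to the one with the jumps (\ref{eq:jump}). It follows that the function $\Delta$ of $A_\delta$, evaluated at $x_+$, converges locally uniformly near $\mC_+$ to a nonzero multiple of $F_0$.

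It remains to exclude large zeros uniformly in $\eta$. For a solution of (\ref{eq:sys})--(\ref{eq:bc}) put
$$
 \calE=\int_\calI\Big(|\lambda|\big(|p|^2+|q|^2/\delta\big)+|a|^2+\delta|y|^2\Big)dx .
$$
For large $\lambda\in\mC_+$ the computation of Step 2 gives
$$
 \calE\le C\int_\calI|Y||w|\,dx\le C\,\calE^{1/2}\Big(\int_\calI\frac{dx}\delta\Big)^{1/2}\max|w| .
$$
Since $\delta\le1$, we have $\|w\|^2\le\calE/|\lambda|$ and $\|w'\|^2\le C\calE$. Hence
$$
 \max|w|^2\le C\|w\|\big(\|w\|+\|w'\|\big)\le C|\lambda|^{-1/2}\calE .
$$
The integral of $1/\delta$ does not depend on $\eta$. So $\calE=0$ once $|\lambda|$ exceeds a constant independent of $\eta$.

Finally, $\Delta(0)=0$ if $\nu=n$. By Hurwitz's theorem, $A_\delta$ is stable for small $\eta$. \qed

\end{document}
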